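# Uniform-in-time error estimates of finite element methods for fluid–structure interaction with an undamped solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error estimates for fluid–structure interaction have so far been confined to bounded time intervals. An elastic solid has no dissipation of its own and can trap waves for exponentially long times, during which numerical phase errors accumulate. We prove that the error nevertheless stays small for all time when the system is driven through the fluid. For the Stokes–elasticity problem with smooth, time-integrable forcing, the standard Crank–Nicolson finite element method approximates the fluid velocity with error $O(h^{k+1}+\tau^2)$ in $L^\infty(0,\infty;L^2)$. The semidiscrete error in the energy norm is $O(h^k)$ for all time, also under steady or pulsatile inflow. No geometric control condition and no numerical damping are needed. For the Navier–Stokes equations with a moving interface, we prove optimal-order convergence of a semidiscrete ALE method on $(0,\infty)$ to smooth solutions whose fluid variables are square integrable in time. The proofs combine a mesh-independent sum rule with a damped Ritz projection. An example shows that time-uniform algebraic rates can fail when the solid is excited directly.

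**Key words.** Fluid–structure interaction, finite element method, long-time error estimate, moving interface, Ritz projection, sum rule

**MSC codes.** 65M12, 65M15, 65M60, 74F10

## 1. Introduction

Simulations of fluid–structure interaction (FSI) often run far longer than an elastic wave needs to cross the structure. Blood flow is followed over many heartbeats, and the response of a submerged body to a pressure pulse is followed until its vibrations have died out. An error bound that grows with the final time says little about such computations. It is not obvious whether the error really grows, because the two parts of the system behave differently. Errors in a parabolic equation remain bounded, while phase errors in a wave equation accumulate.

We first consider a viscous fluid in $\Omega_1$ and an elastic solid in $\Omega_2$, separated by a fixed interface $\Gamma$:

$$
\begin{aligned}
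\partial_tu-\nabla\cdot(2\mu D(u)-pI)&=f, &\nabla\cdot u&=0 &&\text{in }\Omega_1,\\
\partial_{tt}\eta-\nabla\cdot\sigma(\eta)&=0 &&&&\text{in }\Omega_2,\\
(2\mu D(u)-pI)n&=\sigma(\eta)n, &u&=\partial_t\eta &&\text{on }\Gamma .
\end{aligned}\tag{1.1}
$$

Here $D(u)$ is the symmetric gradient, and $\sigma(\eta)$ is either $\nabla\eta$ or the Lamé stress with positive constant coefficients. We then turn to the nonlinear problem of [7], in which the fluid obeys the Navier–Stokes equations and the interface moves with the solid.

Energy-norm error estimates for (1.1) were obtained in [8, 16] for monolithic schemes and in [4], among others, for partitioned schemes. Burman, Li and Tang [5] introduced a dynamic Ritz projection and proved the optimal bound $C(T)(h^{k+1}+\tau^2)$ for the fluid velocity in $L^\infty(0,T;L^2)$. Guo and Richter [13] carried this approach over to a loosely coupled scheme. For moving interfaces, convergence was proved in [19] for a plate and in [11] for a thick solid. All these results concern a bounded time interval. To our knowledge, no time-uniform estimate is known for an undamped thick solid.

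Time-uniform estimates for the Navier–Stokes equations [14] rest on exponential stability, which is not available here. Even in the simpler heat–wave model the energy does not decay uniformly. Polynomial rates for smooth data are known under geometric conditions [9, 22], and only a logarithmic rate holds in general [10]. Moreover, discretizations of damped waves can lose the decay of the continuous problem [23].

Our proofs do not use a decay rate for the semigroup. They use the fact that a vibration which the fluid damps weakly is also weakly excited by the fluid. The following heuristic explains the rates. A mode with damping rate $\gamma$ receives an amplitude $O(\gamma^{1/2})$ from a pulse in the fluid, and its finite element frequency is wrong by $O(h^{2k})$. Its contribution to the error is therefore about

$$
\gamma^{1/2}e^{-\gamma t}\min(1,h^{2k}t)\le h^k ,
$$

however small $\gamma$ is. We make this rigorous, without spectral decomposition of the coupled problem, in three steps.

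1. A sum rule shows that the energy of a motion driven through the fluid is integrable in time, uniformly in the mesh (Theorem 2.1).
2. A Ritz projection that contains the inertia and an artificial smoothing damping has a residual of size $h^{2k}$. Pairing this residual with the first bound gives time-uniform error estimates (Theorem 2.2).
3. All nonlinear terms of the moving-interface problem act on the fluid and are integrable in time. The linear finite element solution can then serve as a projection that leaves no residual in the solid (Theorem 2.4).

Several ingredients have antecedents. Sum rules for passive systems are classical [3], and ours is related to the time-delay formula of scattering theory [21]. That trapping has a weak effect at most frequencies was shown for the Helmholtz equation in [15]. Adding a smoothing operator to define an elliptic projection is an idea of Galkowski and Spence [12]. Building the kinematic interface condition into the projection comes from [5], and the Laplace-domain treatment of time stepping follows [17].

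Section 2 states the assumptions and results, and Sections 3–5 contain the proofs. Section 6 gives an example in which the solid is excited directly and time-uniform accuracy is lost.

## 2. Main results

### 2.1. Basic settings

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, divided by $\Gamma$ into Lipschitz domains $\Omega_1$ and $\Omega_2$. The velocity vanishes on $\Sigma_D\subset\partial\Omega$. The traction is prescribed on the remaining part $\Sigma_N$, and is zero where $\Sigma_N$ bounds the solid. We assume that $\Sigma_D$ contains an open piece of each of $\partial\Omega_1$ and $\partial\Omega_2$, and that $\Sigma_N$ contains an open piece of $\partial\Omega_1$. Unlike the pure traction conditions of [5], these conditions exclude rigid drift.

We write $v$ for the velocity in all of $\Omega$ and $u=v|_{\Omega_1}$. The $L^2$ products on $\Omega$ and $\Omega_i$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_i$, and $\|\cdot\|$ is an $L^2$ norm. Set

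$$
V=\{w\in H^1(\Omega)^d:\ w|_{\Sigma_D}=0\},\qquad Q=L^2(\Omega_1),
$$
$$
a_1(v,w)=2\mu(D(v),D(w))_1,\qquad a_2(\eta,w)=(\sigma(\eta),\nabla w)_2,\qquad b(w,q)=(\nabla\cdot w,q)_1 .
$$

By Korn's inequality, $a_i$ is coercive in $H^1(\Omega_i)$ on $V$. For $U=(v,\eta,p)$ and $Y=(v,\eta)$ define

$$
\|U\|_X=\|v\|_{H^1(\Omega)}+\|\eta\|_{H^1(\Omega_2)}+\|p\|,\qquad \|Y\|_E^2=\|v\|^2+a_2(\eta,\eta).
$$

Let $V_h\subset V$ and $Q_h\subset Q$ be finite element spaces, $S_h=V_h|_{\Omega_2}$, and $\mathring V_h=\{w\in V_h: w|_{\Omega_2}=0\}$. The index $h=0$ denotes the continuous problem and is usually omitted.

**Assumption 2.1** (Stability). *Uniformly in $h\ge0$, the form $b$ satisfies the inf-sup condition on $\mathring V_h\times Q_h$, and there is an $H^1$-bounded linear extension $E_h:S_h\to V_h$.*

After a correction in $\mathring V_h$, we may assume that $b(E_h\xi,q)=0$ for all $q\in Q_h$.

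**Assumption 2.2** (Approximation). *The sets $\Gamma$, $\Sigma_D$, $\Sigma_N$ are smooth and at positive distance from each other. The mesh fits them exactly. For some $k\ge1$ and all $1\le j\le k$, the Lagrange interpolation $I_h$ satisfies $\|w-I_hw\|_{H^1(\Omega_i)}\le Ch^j\|w\|_{H^{j+1}(\Omega_i)}$. The $L^2$ projection onto $Q_h$, also denoted by $I_h$, satisfies $\|q-I_hq\|\le Ch^j\|q\|_{H^j}$.*

Taylor–Hood and MINI elements on curved meshes [2] are the standard examples. No assumption is made on the shape of the solid, which may trap waves.

### 2.2. FEM for the linear problem

All data and solutions are defined for $t\in\mathbb R$ and vanish for $t\le0$. The data are $\mathcal F=(f_0,f_1,g)$, and they act on the fluid through

$$
f(w)=(f_0,w)_1+(f_1,\nabla w)_1 .
$$

This includes tractions on the open boundary of the fluid. A nonzero divergence $g$ is allowed because it is needed in Section 5. We put

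$$
\|\mathcal F\|_{m,j}=\sum_{i=0}^m\int_0^\infty\|\partial_t^i\mathcal F\|_{H^j(\Omega_1)}\,dt ,
$$

with derivatives taken on $\mathbb R$. The semidiscrete method seeks $U_h=(v_h,\eta_h,p_h)$ in $V_h\times S_h\times Q_h$ such that

$$
\begin{aligned}
(\partial_tv_h,w)+a_1(v_h,w)+a_2(\eta_h,w)-b(w,p_h)&=f(w),\\
b(v_h,q)=(g,q)_1,\qquad \partial_t\eta_h&=v_h|_{\Omega_2}
\end{aligned}\tag{2.1}
$$

for all $(w,q)\in V_h\times Q_h$. For $h=0$ and $g=0$ this is the weak form of (1.1).

Let $t_n=n\tau$ with $0<\tau\le1$, and write $\partial_\tau v^n=(v^n-v^{n-1})/\tau$ and $\bar v^n=(v^n+v^{n-1})/2$. For $g=0$ and $f^n=f(t_n)$, the Crank–Nicolson method is

$$
\begin{aligned}
(\partial_\tau v_h^n,w)+a_1(\bar v_h^n,w)+a_2(\bar\eta_h^n,w)-b(w,p_h^{n-1/2})&=\bar f^n(w),\\
b(v_h^n,q)=0,\qquad \partial_\tau\eta_h^n&=\bar v_h^n|_{\Omega_2}.
\end{aligned}\tag{2.2}
$$

**Theorem 2.1** (Integrability of the energy). *Under Assumption 2.1 there is an integer $m$ such that, uniformly in $h\geq0$,*

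$$
\int_0^\infty\|U_h(t)\|_X^2\,dt\le C\|\mathcal F\|_{m,0}^2 .
$$

**Theorem 2.2** (Time-uniform convergence). *Under Assumptions 2.1–2.2 there is an integer $m=m(k)$ such that, if $\|\mathcal F\|_{m,k}\le1$, then*

$$
\sup_{t\ge0}\|u-u_h\|\le Ch^{k+1},\tag{2.3}
$$
$$
\sup_{t\ge0}\|U-U_h\|_X+\|u-u_h\|_{L^2(0,\infty;H^1)}+\|p-p_h\|_{L^2(0,\infty;L^2)}\le Ch^k.\tag{2.4}
$$

*If $g=0$, the solution of (2.2) satisfies, with no relation between $\tau$ and $h$,*

$$
\sup_{n\ge0}\|u_h^n-u(t_n)\|\le C(h^{k+1}+\tau^2),\qquad
\sup_{n\ge0}\|Y_h^n-Y(t_n)\|_E\le C(h^k+\tau).\tag{2.5}
$$

The order in $\tau$ of the last bound is half the finite-time order, as the one-mode heuristic predicts. We do not prove that it is sharp, and we have not tried to minimize $m$.

Forcing that is never switched off is covered by the next result. By linearity it applies to any inflow given by a finite Fourier series.

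**Corollary 2.3** (Steady and pulsatile inflow). *Let Assumptions 2.1–2.2 hold, and let $\mathcal F(t)=\vartheta(t)e^{i\omega t}\mathcal F_\omega$. Here $\omega\in\mathbb R$, $\mathcal F_\omega\in H^k(\Omega_1)$, and $\vartheta$ is smooth, zero for $t\le0$ and one for $t\ge1$. Then $\sup_{t\ge0}\|U-U_h\|_X\le Ch^k$ for sufficiently small $h$.*

### 2.3. FEM for the problem with a moving interface

Let $\mathcal H$ be the harmonic extension from $\Gamma$ to $\Omega_1$ with zero values on $\partial\Omega_1\setminus\Gamma$, and let $\mathcal H_h$ be its finite element version. The fluid occupies the image of $\Omega_1$ under $x\mapsto x+\chi(t,x)$, where $\chi=\mathcal H(\eta|_\Gamma)$. With $F=I+\nabla\chi$ and $J=\det F$, define

$$
\begin{aligned}
a_\chi(u,w)&=2\mu\big(J\operatorname{sym}(\nabla uF^{-1}),\operatorname{sym}(\nabla wF^{-1})\big)_1,& b_\chi(w,q)&=(\operatorname{cof}F:\nabla w,q)_1,\\
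L_\chi(u,p;w)&=(J\partial_tu,w)_1+a_\chi(u,w)-b_\chi(w,p),& c_\chi(\mathsf a,u,w)&=(J\nabla uF^{-1}\mathsf a,w)_1 .
\end{aligned}
$$

The arbitrary Lagrangian–Eulerian (ALE) method is

$$
\begin{aligned}
&L_{\chi_h}(u_h,p_h;w)+c_{\chi_h}(u_h-\partial_t\chi_h,u_h,w)+(\partial_tv_h,w)_2+a_2(\eta_h,w)=f(w),\\
&b_{\chi_h}(u_h,q)=0,\qquad \partial_t\eta_h=v_h|_{\Omega_2},\qquad \chi_h=\mathcal H_h(\eta_h|_\Gamma).
\end{aligned}\tag{2.6}
$$

For $h=0$ this is the Navier–Stokes–elasticity problem, written on the reference domain.

Here we use Lagrange elements of degree $k\ge2$ on quasi-uniform meshes. We need the usual inverse and $W^{1,\infty}$ interpolation estimates, together with the standard bounds

$$
\|\phi w_h-I_h(\phi w_h)\|_{H^1(\Omega_1)}\le Ch\|\phi\|_{W^{k+1,\infty}}\|w_h\|_{H^1(\Omega_1)},\tag{2.7}
$$
$$
\|\mathcal H\varphi-\mathcal H_h\varphi_h\|_{H^1}\le Ch^k\|\mathcal H\varphi\|_{H^{k+1}}+C\|\varphi-\varphi_h\|_{H^{1/2}(\Gamma)} .\tag{2.8}
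$$

**Assumption 2.3** (The exact solution). *Problem (2.6) with $h=0$ has a solution that is smooth on bounded time intervals, and $x\mapsto x+\chi(t,x)$ is a diffeomorphism on $\overline{\Omega}_1$ for each $t$. For a sufficiently large $m=m(k)$, we have $u,p,\chi\in H^m(\mathbb R\times\Omega_1)$ and $\|(f_0,f_1,0)\|_{m,k}<\infty$.*

**Theorem 2.4** (Time-uniform convergence with a moving interface). *Under Assumptions 2.1–2.3, with the elements just described and $h$ sufficiently small, (2.6) has a unique solution for all $t\ge0$, and*

$$
\sup_{t\ge0}\big(\|Y-Y_h\|_E+\|\chi-\chi_h\|_{H^1(\Omega_1)}\big)+\|u-u_h\|_{L^2(0,\infty;H^1)}\le Ch^k .
$$

Assumption 2.3 takes the place of the smoothness assumption made in finite-time analyses. It requires neither smallness nor any decay inside the solid. For the linear problem with smooth, compactly supported data, the corresponding property follows from Theorem 2.1 and Lemma 4.1. We do not prove global existence for the nonlinear problem; see [6] for a result near a flat equilibrium.

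Throughout the proofs, $C$ is independent of $h$, $\tau$, the time and the Laplace variable $s$. The exponent $M$ depends only on $k$. Both may change from line to line.

## 3. Proof of Theorem 2.1

### 3.1. The problem in the Laplace domain

Let $(\kappa_n,\phi_n)$ be the eigenpairs of $a_2$ on $V|_{\Omega_2}$, with real $\phi_n$ orthonormal in $L^2(\Omega_2)$. Comparison with the Neumann Laplacian gives $\kappa_n\ge cn^{2/d}$. Fix an even integer $r\ge2$ and set

$$
Gw=\sum_n\kappa_n^{-r/2}(w,\phi_n)_2\,\phi_n,\qquad C_G=\sum_n\kappa_n^{-r}<\infty .
$$

The choice $r=2$ suffices for Theorem 2.1. Afterwards we take $r=2k$.

We complexify all spaces and extend the forms bilinearly. In this section a bar denotes complex conjugation, and $\langle s\rangle=1+|s|$. For $\alpha\in\{0,1\}$, and for $W$ with velocity $w$ and pressure $q$, put

$$
B_s^\alpha(U,W)=s(v,w)+a_1(v,w)+a_2(\eta,w)+\alpha(Gv,Gw)_2-b(w,p)-b(v,q).
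$$

For $\operatorname{Re}s\ge0$ we consider $U\in V_h\times S_h\times Q_h$ satisfying

$$
B_s^\alpha(U,W)=\ell(w)-(g,q)_1\quad\forall\,(w,q)\in V_h\times Q_h,\qquad s\eta-v|_{\Omega_2}=\xi .\tag{3.1}
$$

The case $\alpha=0$, $\xi=0$ is the Laplace transform of (2.1). We call $\alpha=1$ the *damped problem*. Three elementary facts will be used.

First, replacing $v$ by $v+E_h\xi$ removes $\xi$, and subtracting a function in $\mathring V_h$ removes $g$. This changes $\ell$ by at most $C\langle s\rangle(\|\xi\|_{H^1}+\|g\|)$ in $V'$. The change caused by $g$ acts only on the fluid.

Second, $B_s^\alpha$ is symmetric on triples satisfying $s\eta=v|_{\Omega_2}$.

Third, if $g=0$ and $\xi=0$, then testing with $\bar v$ gives

$$
\operatorname{Re}s\,\|Y\|_E^2+a_1(v,\bar v)+\alpha\|Gv\|^2=\operatorname{Re}\ell(\bar v).\tag{3.2}
$$

By the Lax–Milgram lemma and the inf-sup condition, (3.1) is therefore uniquely solvable for $\operatorname{Re}s>0$, with analytic dependence on $s$.

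**Lemma 3.1.** *For $\operatorname{Re}s\ge0$, every solution of the damped problem satisfies*

$$
\|U\|_X\le C\langle s\rangle^M\big(\|\ell\|_{V'}+\|g\|+\|\xi\|_{H^1}\big).
$$

*Proof.* We may assume $g=0$ and $\xi=0$. Put $N=\|u\|_{H^1}+\|Gv\|$. By (3.2),

$$
N^2\le C\|\ell\|_{V'}\big(N+|s|\,\|\eta\|_{H^1}\big).\tag{3.3}
$$

Testing with $E_h\bar\eta$ gives

$$
a_2(\eta,\bar\eta)\le|s|^2\|\eta\|^2+C\big(\|\ell\|_{V'}+\langle s\rangle N\big)\|\eta\|_{H^1}.
$$

Expand $\eta$ in the $\phi_n$ and separate the indices with $\kappa_n\ge2|s|^2$ from the others. Since $v=s\eta$ in $\Omega_2$,

$$
|s|^2\|\eta\|^2\le\tfrac12a_2(\eta,\bar\eta)+(2|s|^2)^r\|Gv\|^2 .
$$

Hence $\|\eta\|_{H^1}\le C(\|\ell\|_{V'}+\langle s\rangle^rN)$. Substituting this into (3.3) yields $N\le C\langle s\rangle^{r+1}\|\ell\|_{V'}$, which bounds $\eta$ and $v$. The pressure is bounded by testing with $\mathring V_h$. ∎

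### 3.2. The sum rule

For $\operatorname{Re}s>0$, let $v_n(s)$ be the velocity solving (3.1) with $\alpha=0$, $\ell=(\phi_n,\cdot)_2$, $g=0$ and $\xi=0$. Define

$$
\Phi_h(s)=\sum_n\kappa_n^{-r}\operatorname{Re}\,(\phi_n,v_n(s))_2 .
$$

**Lemma 3.2** (Sum rule). *The function $\Phi_h$ is harmonic in $\operatorname{Re}s>0$, and*

$$
c\sum_n\kappa_n^{-r}\|v_n(s)\|_{H^1(\Omega_1)}^2\le\Phi_h(s)\le\frac{C_G}{\operatorname{Re}s},\qquad
\int_{\mathbb R}\Phi_h(x+i\lambda)\,d\lambda\le\pi C_G\quad(x>0).\tag{3.4}
$$

*Proof.* By (3.2),

$$
\operatorname{Re}s\,\|v_n\|^2+a_1(v_n,\bar v_n)\le\operatorname{Re}(\phi_n,v_n)_2\le\|v_n\| .
$$

This gives the pointwise bounds and locally uniform convergence of the series. Thus $\Phi_h$ is nonnegative, harmonic, and bounded on $\operatorname{Re}s\ge x$. For $R>0$, Poisson's formula gives

$$
\frac1\pi\int_{\mathbb R}\frac{R^2}{R^2+\lambda^2}\,\Phi_h(x+i\lambda)\,d\lambda=R\,\Phi_h(x+R)\le C_G .
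$$

Let $R\to\infty$ and use monotone convergence. ∎

**Lemma 3.3.** *Let $U$ solve (3.1) with $\alpha=0$ and $\operatorname{Re}s>0$.*

*(a) If $\xi=0$ and $|\ell(w)|\le A\|w\|_{H^1(\Omega_1)}$ for all $w$, then*

$$
\|U\|_X\le C\langle s\rangle^M(1+\Phi_h(s))^{1/2}(A+\|g\|).
$$

*(b) If $g=0$ and $\ell\in V'$ is arbitrary, then*

$$
\|u\|_{H^1(\Omega_1)}\le C\langle s\rangle^M(1+\Phi_h(s))^{1/2}\big(\|\ell\|_{V'}+\|\xi\|_{H^1}\big).
$$

*Proof.* (a) Reduce to $g=0$. By symmetry, $(\phi_n,v)_2=\ell(v_n)$, so

$$
\|Gv\|^2=\sum_n\kappa_n^{-r}|\ell(v_n)|^2\le CA^2\Phi_h(s).
$$

Now $U$ solves the damped problem with right-hand side $\ell+(Gv,G\,\cdot)_2$, and Lemma 3.1 applies.

(b) Reduce to $\xi=0$. Let $W$ solve the undamped problem with right-hand side $(\bar u,\cdot)_{H^1(\Omega_1)}$. By symmetry, $\|u\|_{H^1}^2=\ell(w)$, and $w$ is bounded by (a). ∎

### 3.3. Integrability in time

Hats denote Laplace transforms. Integration by parts gives $\|\widehat{\mathcal F}(s)\|_{H^j}\le C\langle s\rangle^{-m}\|\mathcal F\|_{m,j}$, and (3.4) gives

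$$
\int_{\operatorname{Re}s=x}\langle s\rangle^{-2}(1+\Phi_h(s))\,|ds|\le C\qquad\text{for all }x>0 .\tag{3.5}
$$

By Lemma 3.3(a), the integral of $\langle s\rangle^{2j}\|\widehat U_h\|_X^2$ over these lines is bounded by $C\|\mathcal F\|_{m,0}^2$ whenever $m\ge j+M+1$. By the Paley–Wiener theorem, $\widehat U_h$ is the transform of a solution of (2.1) with

$$
\|U_h\|_{H^j(\mathbb R;X)}\le C\|\mathcal F\|_{m,0}.\tag{3.6}
$$

The solution is unique by the energy identity. This proves Theorem 2.1. ∎

## 4. Proofs of Theorem 2.2 and Corollary 2.3

### 4.1. Regularity

Set $\|U\|_{X^j}=\|u\|_{H^{j+1}(\Omega_1)}+\|\eta\|_{H^{j+1}(\Omega_2)}+\|p\|_{H^j(\Omega_1)}$. Under Assumption 2.2, $G$ maps $L^2(\Omega_2)$ boundedly into $H^{2k}(\Omega_2)$.

**Lemma 4.1.** *Let $1\le j\le k$ and $\operatorname{Re}s\ge0$. Let $U$ solve (3.1) with $h=0$ and $\ell=f+(\psi,\cdot)$. Then*

$$
\|U\|_{X^j}\le C\langle s\rangle^M\big(\|U\|_X+\|\mathcal F\|_{H^j}+\|\psi\|_{H^{j-1}(\Omega_1\cup\Omega_2)}+\|\xi\|_{H^{j+1}}\big).
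$$

*Proof.* Remove $\xi$ by an $H^{j+1}$ extension. By induction on $j$, the terms $sv$ and $\alpha G^2v$ can be included in $\psi$.

Next subtract the solutions of the stationary Stokes and elasticity problems with the given data and zero values on $\Gamma$. These obey the classical shift estimates [1]. What remains is determined by $\varphi=\eta|_\Gamma$, which satisfies

$$
(s\Lambda_1+\Lambda_2)\varphi=\mathsf t .
$$

Here $\mathsf t$ is bounded in $H^{j-1/2}(\Gamma)$ by the data, and $\Lambda_1,\Lambda_2$ are the Dirichlet-to-Neumann maps of the two subproblems. They are symmetric, coercive on $H^{1/2}(\Gamma)$, and pseudodifferential of order one [20].

Since $\operatorname{Re}s\ge0$, we have $|\langle(s\Lambda_1+\Lambda_2)\varphi,\bar\varphi\rangle|\ge c\langle s\rangle\|\varphi\|_{H^{1/2}}^2$. In particular, the operator is elliptic. Commuting it with $(1-\Delta_\Gamma)^{i/2}$ gives

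$$
\langle s\rangle\|\varphi\|_{H^{i+1/2}}\le C\|\mathsf t\|_{H^{i-1/2}}+C\langle s\rangle\|\varphi\|_{H^{i-1/2}},\qquad 1\le i\le j .
$$

Thus $\langle s\rangle\|\varphi\|_{H^{j+1/2}}\le C\|\mathsf t\|_{H^{j-1/2}}$. The shift estimates with boundary values $s\varphi$ and $\varphi$ finish the proof. ∎

Combining this lemma with Section 3.3, for each fixed $j$ and sufficiently large $m$ we obtain

$$
\|U\|_{H^j(\mathbb R;X^k)}\le C .\tag{4.1}
$$

### 4.2. The damped Ritz projection

Define $R_hU$, with values in $V_h\times S_h\times Q_h$, by requiring that $\rho=R_hU-U$ satisfy

$$
\begin{aligned}
(\partial_t\rho_v,w)+a_1(\rho_v,w)+a_2(\rho_\eta,w)+(G\rho_v,Gw)_2-b(w,\rho_p)&=0,\\
b(\rho_v,q)=0,\qquad\partial_t\rho_\eta&=\rho_v|_{\Omega_2}
\end{aligned}\tag{4.2}
$$

for all $(w,q)\in V_h\times Q_h$. The damping appears only in this auxiliary problem and not in the numerical method.

**Lemma 4.2.** *For each fixed $j$ and sufficiently large $m$,*

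$$
\|\rho\|_{H^j(\mathbb R;X)}\le Ch^k,\qquad\|\rho_v\|_{H^j(\mathbb R;L^2)}\le Ch^{k+1},\qquad\|G\rho_v\|_{H^j(\mathbb R;L^2)}\le Ch^{2k}.
$$

*Proof.* In the Laplace domain, (4.2) says that $B_s^1(\hat\rho,W_h)=0$ for all discrete $W_h$. Interpolation preserves the relation $s\eta=v|_{\Omega_2}$. Hence Lemma 3.1, applied to $\widehat{R_hU}-I_h\widehat U$, gives

$$
\|\hat\rho\|_X\le Ch^k\langle s\rangle^M\|\widehat U\|_{X^k}.
$$

Let $W$ solve the continuous damped problem with $\ell=(\psi,\cdot)$, $g=0$ and $\xi=0$. By symmetry and Lemmas 3.1 and 4.1, for $1\le i\le k$,

$$
|(\psi,\hat\rho_v)|=|B_s^1(\hat\rho,W-I_hW)|\le Ch^{k+i}\langle s\rangle^M\|\widehat U\|_{X^k}\|\psi\|_{H^{i-1}(\Omega_1\cup\Omega_2)} .
$$

First take $i=1$ and $\psi=\overline{\hat\rho_v}$. Then take $i=k$ and $\psi=G^2\overline{\hat\rho_v}$, extended by zero; in this case $\|\psi\|_{H^{k-1}}\le C\|G\hat\rho_v\|$. The lemma follows from (4.1) and the Paley–Wiener theorem. ∎

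### 4.3. Semidiscrete error estimates

The error $e=U_h-R_hU$ solves (2.1) with $g=0$ and right-hand side $(G\rho_v,Gw)_2$. For $j=0,1$, the energy identity gives

$$
\tfrac12\|\partial_t^j(e_v,e_\eta)(t)\|_E^2+\int_0^ta_1(\partial_t^je_v,\partial_t^je_v)\,dt'
\le\|G\partial_t^j\rho_v\|_{L^2(\mathbb R;L^2)}\,\|G\partial_t^je_v\|_{L^2(\mathbb R;L^2)} .
$$

The first factor is $O(h^{2k})$ by Lemma 4.2. The second is $O(1)$, because $e=U_h-U-\rho$ and (3.6) holds for both $U_h$ and $U$. So the left-hand side is $O(h^{2k})$ for all $t$.

The inf-sup condition gives $\|e_p\|\le C(\|\partial_te_u\|+\|e_u\|_{H^1})$, and $e_v=\partial_te_\eta$ in $\Omega_2$. Together with Lemma 4.2 and the embedding $H^1(\mathbb R)\subset L^\infty(\mathbb R)$, these bounds prove (2.4).

For the fluid velocity we use Laplace inversion, Lemma 3.3(b), the Cauchy–Schwarz inequality and (3.5). For every $x>0$,

$$
e^{-xt}\|e_u(t)\|_{H^1}\le C\int_{\operatorname{Re}s=x}\langle s\rangle^M(1+\Phi_h)^{1/2}\|G\hat\rho_v\|\,|ds|
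\le C\|G\rho_v\|_{H^{M+1}(\mathbb R;L^2)}\le Ch^{2k}.
$$

Let $x\to0$. Since $2k\ge k+1$, this and Lemma 4.2 prove (2.3).

### 4.4. Fully discrete error estimates

In this subsection bars again denote time averages. Let $\epsilon^n=Y_h^n-Y_h(t_n)$. This sequence satisfies (2.2) with $\bar f^n$ replaced by $(d_v^n,\cdot)$ and with $\partial_\tau\epsilon_\eta^n=\bar\epsilon_v^n+d_\eta^n$, where

$$
d^n=\frac1{2\tau}\int_{t_{n-1}}^{t_n}(t-t_{n-1})(t_n-t)\,\partial_t^3Y_h\,dt .
$$

By (3.6), for each fixed $j$,

$$
\tau\sum_n\|\partial_\tau^jd^n\|_E^2\le C\tau^4.\tag{4.3}
$$

For $|\zeta|<1$, put

$$
\tilde Y(\zeta)=\tau\sum_nY^n\zeta^n,\qquad s=\frac2\tau\,\frac{1-\zeta}{1+\zeta},\qquad \nu=1+\frac{|1-\zeta|}\tau .
$$

Then $\tilde Y_h$ solves (3.1) with $\alpha=0$ and $\ell=\tilde f$. Likewise, $\tilde\epsilon$ solves (3.1) with $\ell=\frac2{1+\zeta}(\tilde d_v,\cdot)$ and $\xi=\frac2{1+\zeta}\tilde d_\eta$.

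On a circle $\zeta=\varrho e^{i\theta}$ with $\frac12\le\varrho<1$, the mean value of $\Phi_h(s)$ is $\Phi_h(2/\tau)\le C_G\tau/2$. Since also $|1-\zeta|\ge c|\theta|$, we obtain the discrete form of (3.5):

$$
\frac1\tau\int_{-\pi}^{\pi}\nu^{-2}(1+\Phi_h(s))\,d\theta\le C.\tag{4.4}
$$

The powers of $\langle s\rangle$ in Lemma 3.3 are unbounded near $\zeta=-1$. To compensate, fix $K\ge M+1$ and introduce the polynomial

$$
\Pi(\zeta)=\Big(\frac{1+\zeta}2\Big)^K\Big(1+\frac K2(1-\zeta)\Big),
$$

which acts on sequences with $\zeta$ as the backward shift. It satisfies $|\Pi|\,|1+\zeta|^{-1}\langle s\rangle^M\le C\nu^M$, and $1-\Pi$ is divisible by $(1-\zeta)^2$.

The energy estimate for (2.2), applied to second differences, gives $\|\partial_\tau^2Y_h^n\|_E^2\le C\tau\sum_l\|\partial_\tau^2\mathcal F(t_l)\|^2\le C$. The sequence $\partial_\tau^2Y_h(t_n)$ is bounded by (3.6). Therefore

$$
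\sup_n\|(1-\Pi)\epsilon^n\|_E\le C\tau^2.\tag{4.5}
$$

Summation by parts gives $\nu^{M+1}\|\tilde{\mathcal F}\|\le C$. Hence Lemma 3.3(a), (4.4) and Parseval's identity, with $\varrho\to1$, yield $\tau\sum_n\|\Pi Y_h^n\|_E^2\le C$. The same bound holds for $\Pi Y_h(t_n)$ by (3.6), and so for $\Pi\epsilon^n$. The energy identity for $\Pi\epsilon$ and (4.3) now give

$$
\sup_n\|\Pi\epsilon^n\|_E^2\le2\tau\sum_n\|\Pi d^n\|_E\,\|\Pi\bar\epsilon^n\|_E\le C\tau^2.\tag{4.6}
$$

Finally, Cauchy's formula, Lemma 3.3(b), (4.4) and (4.3) give

$$
\varrho^n\|\Pi\epsilon_u^n\|_{H^1}\le\frac C\tau\int_{-\pi}^\pi\nu^M(1+\Phi_h)^{1/2}\|\tilde d\|_E\,d\theta
\le C\Big(\frac1\tau\int_{-\pi}^\pi\nu^{2M+2}\|\tilde d\|_E^2\,d\theta\Big)^{1/2}\le C\tau^2 .
$$

Let $\varrho\to1$. Together with (4.5), (4.6) and the semidiscrete estimates, this proves (2.5) and completes the proof of Theorem 2.2. ∎

### 4.5. Steady and pulsatile inflow

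We first show that, at the fixed value $s=i\omega$, solutions of (3.1) with $\alpha=0$ satisfy

$$
\|U\|_X\le C\big(\|\ell\|_{V'}+\|g\|+\|\xi\|_{H^1}\big)\tag{4.7}
$$

for $h=0$ and for all sufficiently small $h$. The argument is of the type used by Schatz [18].

If (4.7) fails, there are solutions of norm one whose data and mesh sizes tend to zero. By Lemma 3.1, $\|Gv\|$ stays bounded away from zero along this sequence. Since $G$ is compact, a weak limit solves the homogeneous continuous problem with $v\ne0$. By (3.2) it has $u=0$, and then $p=0$ by the inf-sup condition. Consequently $\nabla\cdot\sigma(v)+\omega^2v=0$ in all of $\Omega$, while $v=0$ in $\Omega_1$. Solutions of this constant-coefficient elliptic system are analytic, so $v=0$, a contradiction.

Now put $U'=(\partial_t-i\omega)U$, and define $U_h'$ in the same way. These solve (2.1) with compactly supported data. By Theorem 2.2 and (4.1), $\|U'-U_h'\|_X\le Ch^k$, and $U'$ and $\partial_tU'$ are bounded in $X^k$, uniformly in $t$.

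At each fixed time, $U$ solves (3.1) with $s=i\omega$, $\ell=f-(v',\cdot)$ and $\xi=-\eta'$. Thus $\|U(t)\|_{X^k}\le C$ by (4.7) and Lemma 4.1. It follows that $U_h(t)-I_hU(t)$ solves the discrete problem (3.1) with data of size $O(h^k)$. Applying (4.7) once more proves Corollary 2.3. ∎

## 5. Proof of Theorem 2.4

### 5.1. A linear problem with the same solution

The exact solution of (2.6) also solves the linear problem (2.1) with the data

$$
f^*=f+L_0(u,p;\cdot)-L_\chi(u,p;\cdot)-c_\chi(u-\partial_t\chi,u,\cdot),\qquad g^*=(I-\operatorname{cof}F):\nabla u .
$$

Every added term acts on the fluid. Each is a smooth function of $\nabla\chi$ times two factors taken from $\nabla\chi$, $\partial_t\chi$, $u$, $\partial_tu$, $\nabla u$ and $p$. These factors and their derivatives belong to $L^2\cap L^\infty$ in time, so the products are integrable. If $m$ in Assumption 2.3 is large enough, Theorem 2.2 applies to these data and to their time derivative.

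Let $U_h^*$ be the corresponding *linear* finite element solution, and now write $\rho=U_h^*-U$. Then $\sup_t\|\rho\|_X\le Ch^k$, and the function

$$
\beta(t)=\sum_{j=0}^1\Big(\|\partial_t^j(u,\chi)\|_{W^{k+1,\infty}}+h^{-k}\|\partial_t^j\rho_u\|_{H^1}\Big)+\|p\|_{L^\infty}+h^{-k}\|\rho_p\|
$$

is bounded in $L^2(0,\infty)\cap L^\infty(0,\infty)$, uniformly in $h$.

Put $e=U_h-U_h^*$, $\mathsf a=u-\partial_t\chi$ and $\mathsf a_h=u_h-\partial_t\chi_h$. Subtracting the equations gives, for $w\in V_h$ and $q\in Q_h$,

$$
L_{\chi_h}(e_u,e_p;w)+(\partial_te_v,w)_2+a_2(e_\eta,w)=\mathcal R(w),\qquad b_{\chi_h}(e_u,q)=(\mathsf g,q)_1,\tag{5.1}
$$

where

$$
\begin{aligned}
\mathcal R(w)&=(L_0-L_{\chi_h})(\rho_u,\rho_p;w)+(L_\chi-L_{\chi_h})(u,p;w)+c_\chi(\mathsf a,u,w)-c_{\chi_h}(\mathsf a_h,u_h,w),\\
\mathsf g&=-\operatorname{cof}F_h:\nabla\rho_u-(\operatorname{cof}F_h-\operatorname{cof}F):\nabla u .
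\end{aligned}
$$

There is no residual in the solid. This is what permits an estimate on the whole half-line.

### 5.2. The geometry and the divergence constraint

The map $t\mapsto\chi(t)$ is continuous in $C^1$ and tends to zero as $t\to\infty$. Hence $J$ is bounded below, and Korn's inequality for $a_\chi$ holds uniformly in $t$.

The inf-sup condition is also uniform. Given $q\in Q_h$, choose $w_h\in\mathring V_h$ with $b(w_h,q)=\|q\|^2$ and $\|w_h\|_{H^1}\le C\|q\|$. The Piola identity gives $b_\chi(J^{-1}Fw_h,q)=\|q\|^2$. By (2.7), the function $I_h(J^{-1}Fw_h)\in\mathring V_h$ is then a suitable test function for small $h$.

These properties pass to $\chi_h$ as long as

$$
\|F_h-F\|_{L^\infty}\le h^{1/8}.\tag{5.2}
$$

In that regime, differentiating the constraint turns (2.6) into an ordinary differential equation with a locally Lipschitz right-hand side. This gives local existence and uniqueness.

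Define $(z,\pi)\in\mathring V_h\times Q_h$ by

$$
(\nabla z,\nabla w)_1+b_{\chi_h}(w,\pi)=0,\qquad b_{\chi_h}(z,q)=(\mathsf g,q)_1\qquad\forall\,(w,q)\in\mathring V_h\times Q_h .
$$

The inf-sup condition, applied to this system and to its time derivative, gives

$$
\|z\|_{H^1}\le C\|\mathsf g\|,\qquad\|\partial_tz\|_{H^1}\le C\big(\|\partial_t\mathsf g\|+\|\partial_tF_h\|_{L^\infty}\|\mathsf g\|\big).\tag{5.3}
$$

Set $y=e_v-z$ and

$$
\mathcal E=(J_hy,y)_1+(y,y)_2+a_2(e_\eta,e_\eta),\qquad\mathsf D=\|y\|_{H^1(\Omega_1)},\qquad\delta=h^k+\mathcal E^{1/2}.
$$

Note that $\mathcal E(0)=0$. We work on the maximal interval $[0,t_*)$ on which the solution exists, (5.2) holds, and $\delta\le h^{k-1/4}$. Since $k\ge2$, on this interval $h^{-3/2}\delta\le h^{1/4}$.

By (2.8), $\|\chi_h-\chi\|_{H^1}\le C\delta$. Hence $\|\mathsf g\|+\|z\|_{H^1}\le C\beta\delta$. We have $u_h-u=y+z+\rho_u$ and $\partial_t\chi_h=\mathcal H_h(u_h|_\Gamma)$, so a second use of (2.8) gives

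$$
\|u_h-u\|_{H^1}+\|\partial_t(\chi_h-\chi)\|_{H^1}\le C(\mathsf D+\beta\delta).\tag{5.4}
$$

The inverse inequalities yield

$$
\|F_h-F\|_{L^\infty}\le Ch^{1/4},\qquad\|\partial_tF_h\|_{L^\infty}\le C(1+h^{-3/2}\mathsf D),\qquad\|y\|_{L^3(\Omega_1)}\le Ch^{-1/2}\delta\le Ch.\tag{5.5}
$$

The time derivative of the first term of $\mathsf g$ is bounded in $L^2$ by $C(1+h^{-3/2}\mathsf D)\beta h^k$. By (5.4), that of the second is bounded by $C\beta(\mathsf D+\delta)$. Thus (5.3) gives

$$
\|\partial_tz\|_{H^1}\le C\beta(\mathsf D+\delta).\tag{5.6}
$$

### 5.3. Error estimates

Test (5.1) with $y$. Since $b_{\chi_h}(y,e_p)=0$ and $y=\partial_te_\eta$ in $\Omega_2$,

$$
\tfrac12\mathcal E'+a_{\chi_h}(y,y)=\tfrac12(\partial_tJ_h\,y,y)_1-(J_h\partial_tz,y)_1-a_{\chi_h}(z,y)+\mathcal R(y).\tag{5.7}
$$

We repeatedly use $\|y\|_{L^2(\Omega_1)}\le C\min(\delta,\mathsf D)$. By (5.4)–(5.6),

$$
\begin{aligned}
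|(\partial_tJ_h\,y,y)_1|&\le C\beta\|y\|_{L^2(\Omega_1)}^2+C\|\partial_t(F_h-F)\|\,\|y\|_{L^3(\Omega_1)}\|y\|_{L^6(\Omega_1)}\\
&\le C\beta\delta\mathsf D+Ch(\mathsf D+\beta\delta)\mathsf D,\\[2pt]
|(J_h\partial_tz,y)_1|+|a_{\chi_h}(z,y)|&\le C\beta\delta\mathsf D .
\end{aligned}
$$

The first two terms of $\mathcal R(y)$ are bounded by $C\beta h^k\mathsf D$ and $C\beta\delta\mathsf D$, respectively. Up to sign, the convective part equals

$$
(c_{\chi_h}-c_\chi)(\mathsf a,u,y)+c_{\chi_h}(\mathsf a_h-\mathsf a,u,y)+c_{\chi_h}(\mathsf a,u_h-u,y)+c_{\chi_h}(\mathsf a_h-\mathsf a,u_h-u,y).
$$

The first of these terms is at most $C\beta\delta\mathsf D$. The next two are at most $C\beta(\mathsf D+\beta\delta)\|y\|_{L^2(\Omega_1)}\le C\beta\delta\mathsf D$. By Hölder's inequality with exponents $6,2,3$, the last is at most $Ch(\mathsf D+\beta\delta)^2$.

Substituting into (5.7) and using Young's inequality, for small $h$ we obtain

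$$
\mathcal E'+c\,\mathsf D^2\le C\beta^2(h^{2k}+\mathcal E).
$$

Since $\int_0^\infty\beta^2\,dt\le C$, Gronwall's inequality gives

$$
\sup_{t<t_*}\mathcal E+\int_0^{t_*}\mathsf D^2\,dt\le Ch^{2k},
$$

with $C$ independent of $t_*$. For small $h$, this bound and (5.5) strictly improve both conditions defining $t_*$, and the solution stays bounded. Hence $t_*=\infty$. The theorem follows from (5.4), the identity $v_h-v=y+z+\rho_v$, and the bounds for $z$ and $\rho$. ∎

## 6. An example with trapped waves

The following example shows that smoothness of the data alone does not give time-uniform convergence rates.

Let $\Omega_2=\{\frac12<|x|<1\}\subset\mathbb R^2$, clamped at $|x|=1$, with $\sigma(\eta)=\nabla\eta$. Let $\Omega_1$ be the inner disk with two small disjoint disks removed. One of the small circles belongs to $\Sigma_D$ and the other to $\Sigma_N$. Theorem 2.2 applies to this configuration.

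**Proposition 6.1.** *For each sufficiently small $\tau$ there are smooth initial data $Y_0$, supported in the solid and compatible to all orders, with the following properties. For every $m$, $\|Y_0\|_{H^m}\le C_m|\log\tau|^m$. The Crank–Nicolson solution of the unforced problem with $h=0$ satisfies*

$$
\sup_n\|Y^n-Y(t_n)\|_E\ge1 .
$$

*Proof.* We use complex data, from which real data are obtained by taking real and imaginary parts and adjusting constants. Let $\lambda_l$ be the first positive zero of the Bessel function $J_l$, so that $\lambda_l/l\to1$. In polar coordinates set

$$
\varphi_l=c_l\,\vartheta(r)J_l(\lambda_lr)e^{il\theta}e_1,\qquad Y_0=(i\lambda_l\varphi_l,\varphi_l).
$$

Here $\vartheta$ is smooth, zero for $r\le0.6$ and one for $r\ge0.7$, and $c_l$ is chosen so that $\|Y_0\|_E=1$.

The bound $|J_l(x)|\le(ex/2l)^l$ and the identity $2J_l'=J_{l-1}-J_{l+1}$ show that $J_l(\lambda_lr)$ and its derivative are exponentially small for $r\le0.7$. On the other hand,

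$$
\int_0^1J_l(\lambda_lr)^2r\,dr=\tfrac12J_l'(\lambda_l)^2\ge cl^{-4/3}.
$$

Hence $\|(\Delta+\lambda_l^2)\varphi_l\|\le Ce^{-c_1l}$ for some $c_1>0$, and $\|Y_0\|_{H^m}\le C_ml^m$. Compatibility holds because $\varphi_l$ vanishes near $\Gamma$ and is an exact Dirichlet eigenfunction near $|x|=1$.

Put $\lambda^*=\frac2\tau\arctan(\lambda_l\tau/2)$. Energy stability of the continuous and time-discrete problems gives

$$
\|Y(t_n)-e^{i\lambda_lt_n}Y_0\|_E+\|Y^n-e^{i\lambda^*t_n}Y_0\|_E\le Ct_ne^{-c_1l}.
$$

Choose $l=\lceil3|\log\tau|/c_1\rceil$. Then $\lambda_l-\lambda^*\sim\lambda_l^3\tau^2/12$. At the time level nearest to $\pi/(\lambda_l-\lambda^*)\le C\tau^{-2}$, the two phases are asymptotically opposite, while the right-hand side above is $O(\tau)$. The error at this time level tends to $2$ as $\tau\to0$. ∎

Thus no bound of the form $C\tau^\alpha\|Y_0\|_{H^m}$ with $\alpha>0$ can hold uniformly in time for general smooth initial data.

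## 7. Conclusion

We have shown that standard finite element methods for FSI with an undamped solid keep their optimal spatial order for all time when the motion is driven through the fluid. The order is $k+1$ for the fluid velocity of the linear problem, and $k$ in the energy norm for both the linear and the moving-interface problem. Neither trapping in the solid nor poor damping of discrete modes affects these orders, because the sum rule holds for every geometry and every stable mesh.

The nonlinear result is semidiscrete, concerns a linearly elastic solid, and assumes a global smooth solution. Its extension to time stepping, to the optimal $L^2$ order and to solutions approaching a nonzero periodic state remains open.
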